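# Crepant resolutions of stable degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dimensions in which the existence of a crepant resolution passes from a Gorenstein canonical singularity to its stable degeneration and to its K-polystable cone. It does so in dimension at most three, and it fails in every higher dimension. For threefolds we prove an additivity formula for a non-negative integer that vanishes exactly when a crepant resolution exists. We also show that noncommutative crepant resolutions are not inherited in any dimension at least four.

## 1. Introduction

### 1.1. Background and the main result

All varieties are complex. A klt singularity $x\in X$ has a canonical two-step degeneration
$$(x\in X)\rightsquigarrow (0\in W)\rightsquigarrow (0\in C).$$
The *stable degeneration* $W$ is a K-semistable cone, and $C$ is a K-polystable cone [LX, LWX, XZ1]. When $X$ is a non-collapsed limit of polarized Kähler–Einstein manifolds, $C$ is its metric tangent cone at $x$ [DS, LWX].

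Xu and Zhuang [XZ2, §1] ask which geometric structures on $X$ are inherited by $W$. We answer this question for crepant resolutions. A *crepant resolution* of a germ means a proper bimeromorphic crepant map from a manifold, not necessarily projective.

For Du Val singularities the three germs coincide, so there is nothing to prove. They also coincide for symplectic singularities. This is due to Namikawa–Odaka [NO] under a global hypothesis, and to Xu–Zhuang [XZ2] and Odaka [Od] in general. For threefolds the germs can be quite different. For example, the isolated singularity $xy+z^2+w^k=0$ with $k\ge5$ degenerates to the non-isolated singularity $xy+z^2=0$. To our knowledge, no general result on the inheritance of crepant resolutions was known outside the symplectic case.

**Theorem 1.1** (= Theorems 6.1 and 6.2).

1. *Let $x\in X$ be a Gorenstein canonical singularity of dimension at most three. If its germ has a crepant resolution, then $W$ and $C$ have projective crepant resolutions.*
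2. *For every $n\ge4$ there is a Calabi–Yau hypersurface $X\subset\mathbb P^{n+1}$ with one singular point $x$ such that the blow-up of $x$ is a crepant resolution, while $W=C$ has no crepant resolution.*

Part (1) holds for every degeneration to a klt weighted tangent cone. The example above with $k$ odd shows that its converse is false. The next theorem measures the difference exactly.

**Theorem 1.2** (= Proposition 3.3 and Theorem 4.3). *A Gorenstein canonical threefold germ $X$ has an invariant $\delta(X)\in\mathbb Z_{\ge0}$ that vanishes if and only if $X$ has a crepant resolution. If $X_0$ is a klt weighted tangent cone of $X$, then*
$$\delta(X)=\delta(X_0)+\sum_{s}\delta(X_s).$$
*Here $s$ runs over the singular curves of $X_0$, and each $X_s$ is a Gorenstein cyclic quotient of a compound Du Val singularity.*

### 1.2. Outline of the proof

We define $\delta$ from the zero divisor of a volume form on a resolution. The definition counts divisors and subtracts a virtual Betti number, so it is compatible with cutting and pasting. It is modelled on Shokurov's difficulty [Sh] and its refinement by Alexeev–Hacon–Kawamata [AHK]. Its positivity comes from Markushevich's theorem [Ma].

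The weighted blow-ups of $X$ and $X_0$ have the same exceptional surface. They are locally isomorphic along it, except at the points $s$ that correspond to singular curves of $X_0$. Hence $\delta(X)-\delta(X_0)$ is a sum of local terms.

The main point is to show that these terms are non-negative. At $s$, the blow-up of $X$ is a cyclic quotient of a deformation of a Du Val singularity. All weights on the versal base of a Du Val singularity have the same sign. This lets us rescale the deformation and contract it to a new singularity $X_s$ with the same local term. The weighted tangent cone of $X_s$ is a quotient of $\mathbb C^3$ by a finite subgroup of $SL_3(\mathbb C)$, so it has a crepant resolution. The local term is therefore $\delta(X_s)$.

### 1.3. Variant results

Let $R$ be a normal Gorenstein domain. A *noncommutative crepant resolution* (NCCR) of $R$ is an algebra $\operatorname{End}_R(M)$, with $M\neq0$ reflexive, that is maximal Cohen–Macaulay over $R$ and has finite global dimension [VdB].

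**Theorem 1.3** (= Theorem 6.3). *For every $n\ge4$ there is an $n$-dimensional Gorenstein canonical singularity with an NCCR such that $W=C$ has no NCCR, even after completion at the vertex.*

In dimension three an NCCR yields a crepant resolution [VdB], so Theorem 1.1 applies. We do not decide whether NCCRs themselves are inherited in dimension three.

### 1.4. Organization of this paper

Section 2 recalls the degenerations and describes their weighted blow-ups. Section 3 introduces $\delta$, and Section 4 proves the additivity formula. Section 5 deals with projectivity. Section 6 completes the threefold case and constructs the counterexamples.

## 2. Review and preparation of conical degenerations

### 2.1. Stable degeneration

We use the following results.

**Theorem 2.1** ([LX, LWX, XZ1, CS]). *Let $x\in X$ be a klt singularity.*

1. *The normalized volume has a minimizing valuation $v$, unique up to scaling. The ring $\operatorname{gr}_v\mathcal O_{X,x}$ is finitely generated, and its spectrum $W$ is a K-semistable klt cone.*
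2. *Conversely, a quasi-monomial valuation is the minimizer if its associated graded ring defines a K-semistable klt cone for the induced grading.*
3. *The cone $W$ degenerates, by a torus-equivariant test configuration, to a unique K-polystable klt cone $C$.*
4. *A klt cone with a weak Ricci-flat Kähler cone metric is K-polystable. So is the anticanonical cone over a K-polystable Fano variety.*

**Definition 2.2.** Let $(V,0)\subset(\mathbb C^l,0)$ be an analytic germ. Fix positive integers $w_1,\dots,w_l$ and write $t\cdot z=(t^{w_i}z_i)_i$. Let $V_0\subset\mathbb C^l$ be the scheme defined by the lowest-weight parts of the elements of the ideal of $V$. If $V_0$ is a klt variety, we call it a *conical degeneration* of $V$.

Let $\mathcal V$ be the closure of $\{(z,t):t\ne0,\ t\cdot z\in V\}$. It is flat over the $t$-line and has central fiber $V_0$. The group $\mathbb C^*$ acts on it by $a\cdot(z,t)=(a\cdot z,a^{-1}t)$.

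**Lemma 2.3** (cf. [LX], [LWX], [NO, Lemma 2.5]). *The cone $W$ is a conical degeneration of $X$, and $C$ is a conical degeneration of $W$.*

*Proof.* Lift homogeneous generators of $\operatorname{gr}_v\mathcal O_{X,x}$ to obtain an embedding of the germ. Then $W$ is defined by the initial ideal for a positive real weight vector. A nearby rational vector in the smallest rational subspace containing it gives the same initial ideal. Let $w$ be an integral multiple of that vector.

After enlarging the embedding, the test configuration in Theorem 2.1(3) is given by an integral weight vector $w'$. The ideal of $W$ is $w$-homogeneous, so $w'$ and $w'+mw$ give the same initial ideal. The latter vector is positive for $m\gg0$. ∎

### 2.2. Weighted blow-ups and their charts

It will be useful to allow a finite group.

**Setup 2.4.** Let $V$ be a Gorenstein canonical threefold germ, $\sigma$ a generator of its canonical sheaf, and $V_0$ a conical degeneration. Let $H$ be a finite group of diagonal matrices preserving $V$ and $\sigma$. It acts trivially on $t$. Put $X=V/H$ and $X_0=V_0/H$. Their weighted blow-ups are
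$$Y=(\mathcal V\setminus\{z=0\})/(H\times\mathbb C^*),\qquad Y_0=((V_0\setminus0)\times\mathbb C)/(H\times\mathbb C^*).$$
Both blow-down maps are induced by $(z,t)\mapsto t\cdot z$. Both have exceptional surface
$$S=(V_0\setminus0)/(H\times\mathbb C^*).$$
Let $\Sigma\subset S$ be the image of $\operatorname{Sing}(V_0)\setminus0$. It is finite because $V_0$ is normal.

**Lemma 2.5.** *In Setup 2.4 the following hold.*

1. *The canonical sheaf of $V_0$ has an $H$-invariant generator $\sigma_0$ of some weight $A>0$. Both $X$ and $X_0$ are Gorenstein canonical.*
2. *Let $p\in S$ be the image of $y\in V_0\setminus0$, and let $K\subset H\times\mathbb C^*$ be the stabilizer of $y$. There is a $K$-equivariant flat map $t:\widehat Y\to(\mathbb C,0)$, whose central fiber $\widehat S$ is smooth or Du Val, such that*
$$(Y,p)\simeq\widehat Y/K,\qquad (Y_0,p)\simeq(\widehat S\times\mathbb C)/K.$$
*On these charts, $\sigma$ and $\sigma_0$ pull back to $t^{A-1}$ times generators of the canonical sheaves.*
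3. *If $p\notin\Sigma$, then $(Y,S,p)\simeq(Y_0,S,p)$, and the isomorphism identifies the two forms up to a unit.*

*Proof.* (1) The preservation of the Gorenstein property is a case of [NO, Proposition 4.1]. We recall a direct argument, as in [XZ2]. The space $\mathcal V$ is normal. The form $\sigma\wedge dt$ generates its canonical sheaf away from the prime divisor $V_0$. Let $A$ be its order along $V_0$. Then $t^{-A}\sigma\wedge dt$ is a generator everywhere, and adjunction gives $\sigma_0$.

Thus $V_0$ is klt of index one, hence Gorenstein canonical. Since its vertex is a rational singularity, $A>0$. A finite quotient preserving a volume form is étale in codimension one, so it is again Gorenstein canonical.

(2) Choose a coordinate with $z_i(y)\ne0$, and let $\widehat Y$ be the germ at $y$ of $\mathcal V\cap\{z_i=z_i(y)\}$. This is a $K$-invariant slice to the $\mathbb C^*$-action, which gives the two charts. Near $y$ we have $V_0\simeq\widehat S\times\mathbb C$, so $\widehat S$ is a Gorenstein canonical surface.

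Contracting $t^{-A}\sigma\wedge dt$ with the generator of the $\mathbb C^*$-action gives $\pm t^{1-A}\sigma$. This contraction restricts to a generator on the slice. The same computation applies to $V_0\times\mathbb C$.

(3) Here $t$ is a submersion. Linearizing the action of $K$ gives an equivariant isomorphism $\widehat Y\simeq\widehat S\times\mathbb C$ over the $t$-line. By (2), the ratio of the two forms is an invariant unit. ∎

## 3. A local obstruction to crepant resolutions

For a variety or algebraic space $Z$, put
$$w_2(Z)=\sum_k(-1)^k\dim\operatorname{Gr}^W_2H_c^k(Z,\mathbb Q).$$
This number is additive under stratifications. It equals $0$ for a point, $1$ for a smooth projective curve or for $\mathbb P^2$, and $2$ for a $\mathbb P^1$-bundle over a smooth projective curve. Fibers of proper bimeromorphic maps are Moishezon, hence algebraic spaces, so $w_2$ is defined on their constructible subsets.

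Let $(Y,p)$ be a finite quotient of a Gorenstein canonical threefold germ. Let $\sigma\ne0$ be a holomorphic $3$-form on its smooth locus. Since $Y$ has rational singularities, $\sigma$ extends holomorphically to every resolution.

After shrinking, $Y\setminus p$ is locally the product of a disc and a quotient surface singularity. The minimal resolutions of these surfaces glue to a resolution of $Y\setminus p$, which we call *minimal*. A resolution $\mu:M\to Y$ is *admissible* if it is minimal over a punctured neighborhood of $p$. Such resolutions exist: blow up the singular curves repeatedly, and then resolve over $p$.

**Definition 3.1.** Let $\mu$ be admissible. Put $F=\mu^{-1}(p)$, and let $B\subset M$ be the zero set of $\mu^*\sigma$. For a prime divisor $E\subset M$, set
$$\nu(E)=\begin{cases}0&\operatorname{ord}_E\mu^*\sigma=0,\\2&\operatorname{ord}_E\mu^*\sigma=1,\\1&\operatorname{ord}_E\mu^*\sigma\ge2.\end{cases}$$
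Define
$$\varepsilon(Y,p,\sigma)=\sum_{E\subset F}\nu(E)-w_2(B\cap F).$$
If $(Y,p)$ is Gorenstein canonical and $\sigma$ is a generator, we write $\delta(Y,p)$ or $\delta(Y)$ for this number.

Multiplying $\sigma$ by a unit does not change $\varepsilon$.

**Lemma 3.2.** *The number $\varepsilon(Y,p,\sigma)$ is independent of the admissible resolution.*

*Proof.* By Hironaka's Chow lemma, two admissible resolutions are dominated by a third that is projective over both. By weak factorization for analytic germs [AKMW, AT], it suffices to consider the blow-up of a point or a smooth curve $Z\subset F$.

Let $E$ be the exceptional divisor. The set $B\cap F$ is replaced by $((B\cap F)\setminus Z)\sqcup E$. There are three cases.

| Center $Z$ | Order of $\sigma$ along $E$ | $\nu(E)$ | Change of $w_2(B\cap F)$ |
|---|---|---|---|
| a point | $\ge2$ | $1$ | $1$ |
| a curve contained in $B$ | $\ge2$ | $1$ | $2-1$ |
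| a curve not contained in $B$ | $1$ | $2$ | $2$ |

In each case the two changes cancel. ∎

**Proposition 3.3.** *Let $(X,x)$ be a Gorenstein canonical threefold germ.*

1. *If $x$ is singular, terminal and analytically $\mathbb Q$-factorial, then $\delta(X)\ge1$.*
2. *If $X'\to X$ is a proper crepant modification and $X'$ is terminal, then*
$$\delta(X)=\sum_{q\in\operatorname{Sing}X'}\delta(X',q).$$
3. *We have $\delta(X)\ge0$, with equality if and only if $X$ has a crepant resolution.*

*Proof.* (1) Take a projective log resolution $M\to X$ that is an isomorphism away from $x$. Terminality gives $B=F$. Let $N$ be the number of components of $F$, and let $N'$ be the number of those with discrepancy one. Then
$$\delta(X)=N+N'-w_2(F).$$

Take $X$ Stein and small enough that $M$ retracts onto $F$. By rationality, $\operatorname{Pic}(M)\to H^2(M,\mathbb Z)$ is surjective. By analytic $\mathbb Q$-factoriality, $H^2(F,\mathbb Q)$ is therefore spanned by the $N$ exceptional classes. The groups $H^0(F)$ and $H^4(F)$ have no part of weight two. Hence
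$$w_2(F)\le b_2(F)\le N.$$

Markushevich's theorem [Ma] says that a Gorenstein terminal threefold singular point is the center of a divisor of discrepancy one. Every divisor that is exceptional over $M$ and centered in $F$ has discrepancy at least two. So all divisors of discrepancy one centered at $x$ appear on $M$. Thus $\delta(X)\ge N'\ge1$.

(2) Over a punctured neighborhood of $x$, the space $X'$ is the minimal resolution. Resolving its finitely many singular points therefore gives an admissible resolution of $X$. Its divisor $B$ lies over those points, and the formula follows from the definition.

(3) A crepant resolution gives $\delta(X)=0$ by (2). In general, a terminal crepant modification $X'\to X$ exists by [Re]; see [Fn] for the analytic setting.

If a point of $X'$ is not analytically $\mathbb Q$-factorial, it has a nontrivial small modification in a neighborhood [Ka]. Perform this modification and repeat. Each step creates a curve over one of the original singular points of $X'$. Blowing up that curve defines a new divisor of discrepancy one centered at that point. There are only finitely many such divisors, because they all appear on a fixed log resolution, as in (1). Hence the process stops.

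We obtain a terminal crepant modification all of whose points are analytically $\mathbb Q$-factorial. By (1) and (2), $\delta(X)$ is at least the number of its singular points. This proves both remaining assertions. ∎

## 4. Comparison of $X$ and $X_0$

### 4.1. Localization of the difference

In Setup 2.4, define
$$\Delta_s=\varepsilon(Y,s,\sigma)-\varepsilon(Y_0,s,\sigma_0)\qquad(s\in\Sigma).$$
These numbers are defined because the charts $\widehat Y$ are smooth or compound Du Val, hence Gorenstein canonical [Re].

**Proposition 4.1.** *We have $\delta(X)-\delta(X_0)=\sum_{s\in\Sigma}\Delta_s$.*

*Proof.* The groups $K$ in Lemma 2.5 are abelian. We can therefore choose a finite set $\Sigma'\supset\Sigma$ with the following property. Along $S\setminus\Sigma'$, the singular locus of $Y$ is a disjoint union of smooth curves $\Gamma_i\subset S\setminus\Sigma'$, and along each $\Gamma_i$ the pair $(Y,S)$ is locally
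$$(\mathbb C^2/\mu_m,\ \text{the image of an axis})\times\text{disc}.$$
By Lemma 2.5(3), the same holds for $Y_0$, with the same curves and the same transversal types. The forms $\sigma$ and $\sigma_0$ have the same order along $S$.

Choose a resolution $\mu:M\to Y$ that is minimal outside $\Sigma'$. It is admissible over $X$ and over each point of $\Sigma'$. Additivity of $w_2$ gives
$$\delta(X)=\sum_{p\in\Sigma'}\varepsilon(Y,p,\sigma)+\sum_{\substack{\mu(E)\subset S\\ \dim\mu(E)>0}}\nu(E)-w_2\bigl(B\cap\mu^{-1}(S\setminus\Sigma')\bigr).\tag{4.1}$$

Over $S\setminus\Sigma'$, the inverse image of $S$ consists of a copy of $S\setminus\Sigma'$ and a chain of $\mathbb P^1$-bundles over each $\Gamma_i$. Consecutive components meet in sections. Monodromy cannot reverse a chain, since the strict transform of $S$ meets exactly one end.

The length of each chain, and the order of $\sigma$ along each of its components, depend only on the transversal type and on $\operatorname{ord}_S\sigma$. The virtual Poincaré polynomial of a $\mathbb P^1$-bundle depends only on its base. So the last two terms of (4.1) are the same for $X$ and $X_0$. The terms with $p\in\Sigma'\setminus\Sigma$ also agree, by Lemma 2.5(3). Subtracting the two formulas proves the proposition. ∎

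### 4.2. Contraction of the local model

**Proposition 4.2.** *Assume that $H$ is trivial, and let $s\in\Sigma$. There is a Gorenstein canonical germ $X_s$, which is a cyclic quotient of a compound Du Val singularity, such that $\Delta_s=\delta(X_s)$.*

*Proof.* The stabilizer in Lemma 2.5 is a cyclic group $\mu_r$ acting faithfully on $t$. Choose its generator $g$ so that it multiplies $t$ by $\exp(2\pi i/r)$.

Write $\widehat S=\mathbb C^2/\Gamma$ with $1\ne\Gamma\subset SL_2(\mathbb C)$ finite. The lifts of $\mu_r$ to $(\mathbb C^2,0)$ form a finite group, which we linearize. Then $g$ is induced by an element $\tilde g\in GL_2(\mathbb C)$ normalizing $\Gamma$. Invariance of $\sigma$ and Lemma 2.5(2) give
$$\det\tilde g=\exp(-2\pi iA/r).\tag{4.2}$$

**Step 1: choice of weights.** We need a contracting $\mathbb C^*$-action $\lambda$ on $\widehat S$ that commutes with $g$. If $b$ denotes its weight on the volume form, we also need positive integers $k,N,e$ such that
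$$kA=Nb+e,\qquad e\mid kr,\qquad \lambda\bigl(\exp(2\pi iN/e)\bigr)\,g^{kr/e}=\mathrm{id}_{\widehat S}.\tag{4.3}$$

If $-1\in\Gamma$, let $\lambda(a)$ be the scalar $a^{1/2}$. Otherwise $\Gamma$ is diagonal and cyclic of odd order $m\ge3$, and $\tilde g$ is diagonal or antidiagonal. If $\tilde g$ is diagonal, put
$$\lambda(a)=\operatorname{diag}(a^{1/m},a^{1-1/m}).$$
In these two cases $\lambda$ is well defined on $\widehat S$, and $b=1$. We take $k=2$, $e=1$ and $N=2A-1$.

In the remaining case $\tilde g$ is antidiagonal, so $\tilde g^2$ is the scalar $-\det\tilde g$. Let $\lambda(a)$ be the scalar $a$, so that $b=2$. Since $\tilde g^r\in\Gamma$, the integer $r$ is even. Put $e=r/2$.

By (4.2), $\tilde g^r=(-1)^{e+A}$. As $-1\notin\Gamma$, we get $A\equiv e\pmod2$. Choose an odd $k$ with $kA>e$, and put $N=(kA-e)/2$. Then
$$\tilde g^{kr/e}=\tilde g^{2k}=\exp(\pi i-\pi ikA/e)=\exp(-2\pi iN/e).$$
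This proves (4.3) in all cases.

**Step 2: a normal form.** Embed $\widehat S=\{f=0\}\subset\mathbb C^3$ so that $g$ and $\lambda$ act diagonally. Let $d$ be the $\lambda$-weight of $f$. Choose a monomial basis $m_j$ of its Tjurina algebra, and let $d_j$ be the weight of $m_j$. The ADE equations show that
$$d_j<d\quad\text{for every }j.\tag{4.4}$$

The family $f+\sum c_jm_j$ is equivariantly versal [Sl, §2]. Convergence of the resulting normal form follows from equivariant Artin approximation [BM]. Hence, equivariantly over the $t$-line,
$$\widehat Y=\Bigl\{f(x')+\sum_jc_j(t)m_j(x')=0\Bigr\},\qquad c_j(0)=0,$$
with a $g$-semi-invariant equation.

Let $\eta'$ be the relative residue $2$-form of this family. Up to a unit, $\sigma$ equals $t^A\eta'\wedge dt/t$. The latter form is $g$-invariant by (4.2).

Let $\widetilde Y$ be the base change of $\widehat Y$ by $t=u^k$. Put $\zeta=\exp(2\pi i/(kr))$. The map
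$$\gamma(x',u)=(gx',\zeta u)$$
generates an action of $\mu_{kr}$ on $\widetilde Y$, and $\widetilde Y/\mu_{kr}=(Y,s)$.

**Step 3: construction of $X_s$.** Set
$$x=\lambda(u^N)x',\qquad \tau=u^e.\tag{4.5}$$
Multiplying the equation of $\widetilde Y$ by $u^{Nd}$ gives
$$f(x)+\sum_j u^{N(d-d_j)}c_j(u^k)\,m_j(x).$$
By (4.4), its coefficients are holomorphic and vanish at $u=0$.

By (4.3), the subgroup $\mu_e\subset\mu_{kr}$ acts trivially on $x$. The displayed expression is semi-invariant and contains the invariant term $f(x)$, so it is $\mu_e$-invariant. Its coefficients are therefore holomorphic functions $\tilde c_j(\tau)$. Define
$$V_s=\Bigl\{f(x)+\sum_j\tilde c_j(\tau)m_j(x)=0\Bigr\}\subset(\mathbb C^4,0).$$
This is a compound Du Val singularity.

The cyclic group $H_s=\mu_{kr}/\mu_e$ acts diagonally on $V_s$ by
$$\gamma(x,\tau)=(\lambda(\zeta^N)gx,\ \zeta^e\tau).$$
Let $\eta$ be the relative residue form of $V_s$ over the $\tau$-line. Under (4.5), the volume form $\eta\wedge d\tau$ pulls back to
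$$e\,u^{Nb+e}\eta'\wedge\frac{du}{u}=\frac ek\,t^A\eta'\wedge\frac{dt}{t}.\tag{4.6}$$
It is therefore $H_s$-invariant. Thus $X_s=V_s/H_s$ is Gorenstein canonical.

**Step 4: comparison.** Give $x$ the $\lambda$-weights multiplied by $N$, and give $\tau$ the weight $e$. Since $c_j(0)=0$, the initial form of the equation of $V_s$ is $f$. Hence $V_s$ has the conical degeneration $\widehat S\times\mathbb C_\tau$, and $(V_s,H_s)$ is an instance of Setup 2.4.

The only singular curve of $\widehat S\times\mathbb C_\tau$ is the $\tau$-axis. Use $u$ as the degeneration parameter. At that axis, the slice $\tau=1$ of Lemma 2.5 is exactly $\widetilde Y$. Its stabilizer in $H_s\times\mathbb C^*$ is generated by $(\gamma,\zeta^{-1})$, which acts by $(x',u)\mapsto(gx',\zeta u)$.

So the germs of the two weighted blow-ups at this point are $(Y,s)$ and $(Y_0,s)$. By (4.6), and by the same formula with all $c_j=0$, their forms agree with $\sigma$ and $\sigma_0$ up to units. Proposition 4.1 now gives
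$$\delta(X_s)-\delta\bigl((\widehat S\times\mathbb C)/H_s\bigr)=\Delta_s.$$

The space $(\widehat S\times\mathbb C)/H_s$ is the quotient of $\mathbb C^3$ by a finite linear group preserving the volume form. Every quotient of $\mathbb C^3$ by a finite subgroup of $SL_3(\mathbb C)$ has a crepant resolution [Ro, BKR]. Its invariant $\delta$ is therefore zero. ∎

Propositions 4.1 and 4.2 give the additivity formula.

**Theorem 4.3.** *Let $X_0$ be a conical degeneration of a Gorenstein canonical threefold germ $X$. Then*
$$\delta(X)=\delta(X_0)+\sum_{s\in\Sigma}\delta(X_s).$$
*Consequently, $X$ has a crepant resolution if and only if the germ of $X_0$ and all the germs $X_s$ have one.*

## 5. Projectivity for cones

Proposition 3.3 may produce a non-projective resolution. For cones, the following lemma removes this difficulty.

We use two standard facts. First, a positively graded rational singularity has the same divisor class group as its completion at the vertex [Fl]. Second, Nagata's criterion then shows that the completion of $xy+h(z,w)=0$ is factorial when $h$ is an irreducible weighted homogeneous polynomial.

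**Lemma 5.1.** *Let $Z$ be a $\mathbb Q$-factorial terminal quasi-projective threefold with a $\mathbb C^*$-action. Suppose that its canonical sheaf has a generator of weight $A>0$. Then every singular point $q\in Z$ is analytically $\mathbb Q$-factorial.*

*Proof.* The point $q$ is an isolated hypersurface singularity [Re], and it is fixed by the action. Choose formal coordinates of weights $w_1,\dots,w_4$ and an equation $f$ of weight $d$. Then $A=\sum w_i-d$.

By the equivariant splitting lemma, $f=Q+g$. Here $Q$ is a nondegenerate quadratic form in some of the variables, and $g$ has order at least three in the others.

Suppose first that $d=0$. The Euler relation for $g$ is a syzygy of its partial derivatives, which form a regular sequence. Its coefficients therefore lie in the Jacobian ideal of $g$, and so vanish to order at least two. Hence all variables of $g$ have weight zero. The weights of the variables of $Q$ sum to zero. This gives $A=0$, a contradiction.

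Thus $d\ne0$. By Saito's theorem [Sa], each variable of $g$ satisfies $0<w_i/d<1/2$. Replace the weights of the variables of $Q$ by $d/2$. This leaves $\sum w_i$ unchanged and, after division by $d$, gives a positive grading of $f$. Since $q$ is rational, $\sum w_i/d>1$. As $A>0$, we conclude that $d>0$.

We return to the original weights. Let $U$ be an invariant affine neighborhood of $q$. Let $U^+\subset U$ be the closed subvariety of points that flow to $q$ as the parameter tends to zero. Formally at $q$, it is cut out by the coordinates of non-positive weight. Its irreducible components are positively graded cones, so they are analytically irreducible at $q$.

If all weights are positive, then $U=U^+$ is a cone with vertex $q$. The assertion follows from [Fl].

Otherwise we can write $f=xy+h(z,w)$, with $y$ of weight at most zero and $x$ of positive weight. If $z$ or $w$ also had non-positive weight, we could assume that $h=zw$ and that $w$ is such a variable. Then $U^+$ would be $\{y=w=0\}$. This surface meets $\{x=z=0\}$ only at $q$, so it is not $\mathbb Q$-Cartier. That contradicts the $\mathbb Q$-factoriality of $Z$.

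So $z$ and $w$ have positive weights, and $U^+=\{y=h=0\}$. If $h$ had distinct irreducible factors $h_1,h_2$, then the algebraic surface $\{y=h_1=0\}$ would meet $\{x=h_2=0\}$ only at $q$. This is the same contradiction. Since $h$ is reduced, it is irreducible, and the completed local ring is factorial. ∎

## 6. The proof of the main theorems

### 6.1. Dimension at most three

**Theorem 6.1.** *Let $x\in X$ be a Gorenstein canonical singularity of dimension at most three whose germ has a crepant resolution. Then every conical degeneration of $X$ has a projective crepant resolution. The same holds for $W$ and $C$.*

*Proof.* In dimension at most two, the argument of Lemma 2.5(1) shows that the degenerations are smooth or Du Val.

In dimension three, let $X_0$ be a conical degeneration. Proposition 3.3 and Theorem 4.3 give $\delta(X_0)=0$. Running the minimal model program on an equivariant resolution gives a projective, $\mathbb C^*$-equivariant, $\mathbb Q$-factorial terminalization $Z\to X_0$.

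The singular points of $Z$ are fixed, so they lie over the vertex. They are analytically $\mathbb Q$-factorial by Lemma 5.1. By Proposition 3.3(1) and (2), each of them contributes at least one to $\delta(X_0)$. Hence $Z$ is smooth.

By Lemma 2.3, we may apply this first to $X\rightsquigarrow W$ and then to $W\rightsquigarrow C$. ∎

### 6.2. Higher dimensions

**Theorem 6.2.** *For every $n\ge4$ there is a hypersurface $X\subset\mathbb P^{n+1}$ of degree $n+2$ with one singular point $x$ such that the blow-up of $x$ is a crepant resolution, while the germ of $W=C$ has none.*

*Proof.* Let $D=\{g=0\}\subset\mathbb P^{n-1}$ be a hypersurface of degree $n$ whose only singularity is one point of type $A_2$. It exists by Bertini's theorem: prescribe the $3$-jet at the point and choose the higher terms generally. Put
$$f_n=x_0^n+g(x_1,\dots,x_n),\qquad S=\{f_n=0\}\subset\mathbb P^n.$$
Then $-K_S=\mathcal O_S(1)$. The only singularity of $S$ is
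$$Q=\{z_1^2+\dots+z_{n-2}^2+y^3+w^n=0\}.$$

This singularity is terminal. With two squares it is an isolated compound Du Val point, and inversion of adjunction allows us to add the other squares. It is also analytically factorial. For $n=4$ this holds because $y^3+w^4$ is irreducible. For $n\ge5$ it is Grothendieck's theorem for isolated complete intersection singularities of dimension at least four.

We next show that $S$ is K-polystable. Write $P=\mathbb P^{n-1}$ and $c=1-1/n$. For a prime divisor $E$ over $P$, the Fujita–Li invariant and the log discrepancy satisfy
$$\beta_{P,cD}(E)=(1-c)\,\beta_P(E)+c\,A_{P,D}(E).$$
The first term is non-negative because $P$ is K-semistable. The pair $(P,D)$ is plt, so the second term is positive unless $E=D$. For $E=D$ we have $\beta_P(D)=1-1/n>0$.

Thus $(P,cD)$ is K-stable by the valuative criterion [Fu, Li]. The cyclic cover $S\to(P,cD)$ is crepant, and K-polystability is invariant under finite Galois crepant covers [LZ]. Hence $S$ is K-polystable.

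Now take general forms $f_{n+1},f_{n+2}$ of the indicated degrees in $x_0,\dots,x_n$, and set
$$X=\{u^2f_n+uf_{n+1}+f_{n+2}=0\}\subset\mathbb P^{n+1}.$$
By Bertini's theorem, $X$ is smooth away from the point $x$ where all $x_i$ vanish. That point has multiplicity $n$, so its blow-up is crepant. The blow-up has local equations $f_n+tf_{n+1}+t^2f_{n+2}=0$. It is smooth because $f_{n+1}$ does not vanish at the singular point of $S$.

The tangent cone at $x$ is the anticanonical cone over $S$. By Theorem 2.1, it equals both $W$ and $C$.

Suppose that its germ had a crepant resolution. Restricting to a general slice transverse to the singular ray would give a crepant resolution of $Q$. That resolution would be small because $Q$ is terminal. It would then be an isomorphism because $Q$ is analytically factorial. This is impossible, since $Q$ is singular. ∎

These hypersurfaces are smoothable. By [DS, LWX], the cone $C$ is therefore the metric tangent cone of their singular Ricci-flat Kähler metric.

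### 6.3. Noncommutative crepant resolutions

Let
$$V=\{x_1^2+x_2^2+x_3^2+y^3+w^4=0\}\subset\mathbb C^5,$$
and let $G=\mu_{26}$ act with weights $(3,3,3,2,-5)$. The equation has weight $6$ modulo $26$, which is also the sum of the weights. So $G$ preserves the residue form. It acts freely on $V\setminus0$, and $V/G$ is an isolated Gorenstein canonical singularity.

**Theorem 6.3.** *For $n\ge4$, the variety $X=(V/G)\times\mathbb C^{n-4}$ has an NCCR. Its stable degeneration at the origin satisfies $W=C$, and $\widehat{\mathcal O}_{W,0}$ has no NCCR.*

*Proof.* **Step 1: an NCCR of $X$.** We use the passage from cluster tilting subcategories to NCCRs of Veronese subrings, which goes back to Iyama and to [HIMO].

Grade $B=\mathbb C[V]$ by the abelian group
$$\mathbb L=\langle\vec x,\vec y,\vec w\mid2\vec x=3\vec y=4\vec w\rangle,$$
with every $x_i$ of degree $\vec x$. The canonical module is $B(\vec\omega)$, where $\vec\omega=-\vec x-\vec y-\vec w$. The character group of $\mathbb L/\mathbb Z\vec\omega$ is
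$$\{(a,b,c):a^2=b^3=c^4,\ abc=1\}=G.$$
Hence $R=B^G$ equals $\bigoplus_iB_{i\vec\omega}$.

Knörrer periodicity [Kn] removes $x_2^2+x_3^2$ from the equation. The computation for the triangle singularity of type $(2,3,4)$ in [KLM] then gives
$$\underline{\mathrm{CM}}^{\mathbb L}(B)\simeq D^b(\operatorname{mod}\mathbb CE_6).$$
By Auslander–Reiten duality, the Serre functor $\mathbb S$ of this category is $(\vec\omega)[3]$.

By [Iy, Theorem 1.23], the objects $(\mathbb S[-3])^i(\mathbb CE_6)$ for $i\in\mathbb Z$ additively generate a $3$-cluster tilting subcategory. Let $T$ be a graded maximal Cohen–Macaulay module corresponding to $\mathbb CE_6$. Choose representatives $\ell$ of $\mathbb L/\mathbb Z\vec\omega$, and put
$$M=T\oplus\bigoplus_\ell B(\ell),\qquad \mathcal U=\operatorname{add}\{M(i\vec\omega):i\in\mathbb Z\}.$$
With Ext taken in the graded category, cluster tilting says that
$$\mathcal U=\{N\in\mathrm{CM}^{\mathbb L}(B):\operatorname{Ext}^1(\mathcal U,N)=\operatorname{Ext}^2(\mathcal U,N)=0\}.\tag{6.1}$$

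Set $\Lambda=\operatorname{End}_B(M)^G$. Since $G$ acts freely in codimension one, $\Lambda=\operatorname{End}_R(M^G)$. The module $M$ is maximal Cohen–Macaulay and is locally free away from the origin. Therefore
$$H^j_{\mathfrak m}(\operatorname{End}_B M)\simeq\operatorname{Ext}^{j-1}_B(M,M)\qquad(j=2,3).$$
The $G$-invariants of these groups vanish by (6.1). As $\Lambda$ is reflexive, it is maximal Cohen–Macaulay.

A graded projective presentation of a finitely generated graded $\Lambda$-module comes from a morphism in $\mathcal U$. The kernel $K_0$ of that morphism has depth at least two. Take two successive right $\mathcal U$-approximations
$$0\to K_1\to U_1\to K_0\to0,\qquad 0\to K_2\to U_2\to K_1\to0.$$
They are surjective because $\mathcal U$ contains all graded free modules.

The depth lemma shows that $K_2$ is maximal Cohen–Macaulay. The approximation property gives $\operatorname{Ext}^1(\mathcal U,K_i)=0$ for $i=1,2$. The second sequence then gives $\operatorname{Ext}^2(\mathcal U,K_2)=0$. Thus $K_2\in\mathcal U$ by (6.1).

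So $\Lambda$ has graded global dimension at most four, and hence finite global dimension. It is an NCCR of $R$. Adjoining $n-4$ variables gives an NCCR of $X$.

**Step 2: the stable degeneration.** Let $Q=\{x_1^2+x_2^2+x_3^2+y^3=0\}$. By Li–Sun [LS], it has a Ricci-flat Kähler cone metric for its standard grading.

Give $(x_1,x_2,x_3,y,w)$ the weights $(9,9,9,6,5)$, and give the remaining coordinates weight $5$. The term $w^4$ has weight $20$, while the other terms of the equation have weight $18$. The resulting degeneration of $X$ is
$$X_0=\bigl((Q\times\mathbb C_w)/G\bigr)\times\mathbb C^{n-4}.$$

The volume form of $Q$ has weight $15=3\cdot5$. So our weights are five times those of the product Ricci-flat cone metric. The group $G$ acts on $Q$ through its Reeb circle and on $\mathbb C_w$ by rotations. The metric therefore descends to $X_0$, and Theorem 2.1 gives $W=C=X_0$.

**Step 3: non-existence on $W$.** The group $G$ acts freely on the punctured $w$-axis. Localize $\widehat{\mathcal O}_{W,0}$ at the generic point of its singular locus. The resulting ring has an étale local extension whose completion is
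$$K[[x_1,x_2,x_3,y]]/(x_1^2+x_2^2+x_3^2+y^3)$$
for a field $K\supset\mathbb C$. This completion is factorial by the argument recalled in Section 5, because $x_3^2+y^3$ is irreducible.

The localization is thus a singular, $\mathbb Q$-factorial, three-dimensional hypersurface with an isolated singularity. Dao's theorem [Dao] says that such an equicharacteristic local ring has no NCCR. Since NCCRs localize, $\widehat{\mathcal O}_{W,0}$ has none. ∎
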